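\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\re{\operatorname{Re}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\begin{document}
\title{Meromorphic functions with three values\\ in disjoint sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all triples of disjoint closed sectors which can contain the limit directions of the zeros, $1$-points and poles, respectively, of a transcendental meromorphic function of finite order. There are five configurations. We also find the sharp growth condition under which such a function must have finite order. For three arbitrary disjoint closed sets of directions we determine all positive orders that occur.
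\end{abstract}

\section{Introduction and results}\label{intro}

Bergweiler and Eremenko \cite[Theorem~1.1 and Example~1.1]{BE3} proved the following.

\begin{thmx}\label{thmA}
Given three distinct rays from the origin, a transcendental meromorphic function with all but finitely many of its zeros, $1$-points and poles on the first, second and third ray, respectively, exists precisely when the rays are equally spaced.
\end{thmx}

Their proof depends on the points lying exactly on the rays. For entire functions of finite order, results are known without this assumption. Biernacki \cite[p.~533]{Bier} treated zeros and $1$-points which accumulate in one direction each, and Bergweiler, Eremenko and Hinkkanen \cite{BEH} treated finitely many directions. For sectors one has the following result \cite[Theorem~1.1]{BE2}.

\begin{thmx}\label{thmB}
Let two closed sectors meet only at the origin, one having opening less than $\pi/2$ and the other less than $\pi$. An entire function of finite order with all but finitely many zeros in one of them and all but finitely many $1$-points in the other is a polynomial.
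\end{thmx}

Here we solve the problem for meromorphic functions and three sectors of arbitrary size and position.

A \emph{cone} is a relatively closed proper subset of $\C^*=\C\setminus\{0\}$ which is a union of rays from the origin. We identify it with a closed subset of $\R/2\pi\Z$. A \emph{sector} is a non-empty connected cone, so a ray is a sector of opening~$0$. As in \cite{BEH}, a discrete set is \emph{close to} a cone if all its limit directions at infinity belong to the cone. Fix distinct points $a_1,a_2,a_3$ of the Riemann sphere, for instance $0,1,\infty$. We say that $f$ is \emph{separated} by the disjoint cones $E_1,E_2,E_3$ if $f$ is transcendental and meromorphic in $\C$ and its $a_j$-points are close to $E_j$ for $j=1,2,3$. If two of the cones shared a ray, then $\cos\sqrt z$ would trivially provide an example.

For disjoint sectors $S_1,S_2,S_3$ and $\{j,k,l\}=\{1,2,3\}$, let $\theta_j$ be the opening of $S_j$, let $g_j$ be the opening of the gap $G_j$ between $S_k$ and $S_l$ which does not contain $S_j$, and put
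\[
h_j=\theta_j+g_k+g_l .
\]
Thus $h_j$ is the angle between $S_k$ and $S_l$, measured across $S_j$.

\begin{theorem}\label{thm1}
Three disjoint sectors separate a function of finite order if and only if, for a suitable numbering, one of the following conditions holds:
\begin{itemize}
\item[$(a)$] $\theta_1\ge\pi$;
\item[$(b)$] there are three equally spaced rays, one in each sector;
\item[$(c)$] there are four equally spaced rays, two in $S_1$ and two in $S_2$;
\item[$(d)$] there are five equally spaced rays, three in $S_1$, one in $S_2$ and one in $S_3$;
\item[$(e)$] $h_1+2\max\{g_2,g_3\}\le\pi$, \ $h_2+g_3\le\pi$ \ and \ $h_3+g_2\le\pi$.
\end{itemize}
They separate a function of finite positive order if and only if one of $(a)$--$(d)$ holds.
\end{theorem}

Conditions $(a)$, $(b)$ and $(c)$ correspond to the exponential function, the quotient of Airy functions in \cite{BE3}, and the error function. If all $\theta_j<\pi/2$, then only $(b)$ is possible; see Remark~\ref{acute}. So the criterion of Theorem~\ref{thmA} persists for all acute sectors, and $(c)$ shows that it fails at opening $\pi/2$.

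\begin{example}
No condition can be omitted. Each of the following triples, given in degrees, satisfies only the condition indicated:
\[
\begin{array}{llll}
(a)& [0,180],\ \{269\},\ \{271\};&(b)&\{0\},\ \{120\},\ \{240\};\\
(c)& [0,90],\ [180,270],\ \{100\};&(d)&[-72,72],\ \{144\},\ \{216\};\\
(e)& [7,173],\ [175,195],\ [345,365].
\end{array}
\]
The last triple separates a function of order zero, but no function of finite positive order.
\end{example}

The hypothesis of finite order can be relaxed considerably.

\begin{theorem}\label{thm2}
Let $f$ be separated by $E_1,E_2,E_3$, and let $\theta$ be the largest opening of a sector contained in one of these cones. Then $f$ has finite order if
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{\log\log T(r,f)}{\log r}<\frac{\pi}{\theta},
\end{equation}
where $\pi/0=\infty$. The same conclusion holds without \eqref{growth} if each $E_j$ is a finite union of rays and contains all but finitely many $a_j$-points.
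\end{theorem}

Thus Theorems~\ref{thm1} and~\ref{thm2} contain the non-existence part of Theorem~\ref{thmA}. The second statement is a meromorphic counterpart of Edrei's theorem \cite{Edrei} on entire functions with radially distributed zeros and $1$-points.

\begin{example}
For $\theta>0$ the constant in \eqref{growth} is sharp for every configuration. The Mittag-Leffler function $\mathcal E$ of order $\pi/\theta$ tends to $0$ in every sector disjoint from $S=\{|\arg z|\le\theta/2\}$; see \cite[Section~2.5]{GO}. So $2\exp\mathcal E$ has no zeros or poles, and its $1$-points are close to $S$. It has infinite order and gives equality in \eqref{growth}. For $\theta=0$ some growth condition is also needed; see \cite[Theorem~5]{BEH}.
\end{example}

For positive order we can handle arbitrary cones. Let $\rho>0$. A \emph{$\rho$-partition} for $E_1,E_2,E_3$ consists of directions $\varphi_1<\dots<\varphi_m<\varphi_{m+1}=\varphi_1+2\pi$, with $m\ge2$, and a colour $c_s\in\{1,2,3\}$ for each arc $I_s=(\varphi_s,\varphi_{s+1})$, subject to three conditions.
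\begin{itemize}
\item[(P1)] Adjacent arcs have different colours, and their common endpoint lies in $E_j$, where $j$ is the third colour.
\item[(P2)] Each $I_s$ has length at most $\pi/\rho$. If the length is smaller, we call $I_s$ \emph{short}, and then $I_s$ meets $E_{c_s}$.
\item[(P3)] If $x_s$ and $x_s'$ denote the first and last point of $E_{c_s}$ in a short arc $I_s$, then
\[
\prod_{I_s\text{ short}}q_s(x_s)\le1\le\prod_{I_s\text{ short}}q_s(x_s'),
\qquad q_s(x)=\frac{\sin\rho(x-\varphi_s)}{\sin\rho(\varphi_{s+1}-x)}.
\]
\end{itemize}

\begin{theorem}\label{thm3}
Let $0<\rho<\infty$. Three disjoint cones separate a function of order $\rho$ if and only if they admit a $\rho$-partition.
\end{theorem}

The cones may be empty. The case of entire functions and finitely many rays is the subject of \cite[Theorems~4 and~5]{BEH}; see Remark~\ref{balance}.

In \cite[Theorem~1.3]{BE3} the functions of Theorem~\ref{thmA} are described by their Schwarzian derivative $S(f)$, which turns out to be rational. This rigidity also persists for acute sectors.

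\begin{theorem}\label{thm4}
Let $f$ be a function of finite order separated by three sectors of opening less than $\pi/2$. Then $S(f)$ is rational, and $S(f)(z)\sim cz$ or $S(f)(z)\sim cz^7$ as $z\to\infty$, with $c\ne0$. The second case occurs only if there are nine equally spaced rays, three in each sector.
\end{theorem}

For four values no growth condition is needed.

\begin{theorem}\label{thm5}
No transcendental meromorphic function has the preimages of four distinct values close to four disjoint sectors, respectively.
\end{theorem}

We do not characterize the triples of general cones which separate a function of order zero. Nor do we decide the borderline cases when all but finitely many $a_j$-points are required to lie \emph{in} $S_j$. For that problem, Theorem~\ref{thm1} gives a necessary condition, which is sufficient if it holds for sectors contained in the interiors of the $S_j$.

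The use of subharmonic limits at P\'olya peaks and of quasiconformal surgery in this subject follows \cite{BEH}. Comparing the arguments of Taylor coefficients is the idea of \cite[Proposition~3.1]{BE3}, credited there to Nazarov, and the Gauss--Lucas theorem is applied to functions of genus zero in \cite{BE2}.

\section{Proof of Theorem~\ref{thm2}}\label{sec2}

Let $f$ be separated by $E_1,E_2,E_3$ and put $E=E_1\cup E_2\cup E_3$. The components of $\C^*\setminus E$ are called \emph{gaps}. Choose entire functions without common zeros such that
\begin{equation}\label{sum}
f_1+f_2+f_3=0,
\end{equation}
each $f_i/f_j$ with $i\neq j$ is a M\"obius transform of $f$, and the zeros of $f_j$ are the $a_j$-points of $f$. From now on $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and $C$ denotes various positive constants. Put
\[
w_j=\log\left|\frac{f_k}{f_l}\right|,\qquad
\lambda_j=z\left(\frac{f_k'}{f_k}-\frac{f_l'}{f_l}\right),
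\]
so that $|\lambda_j|=|z|\,|\nabla w_j|$.

We use Landau's theorem in the following form \cite{Hempel}. There is an absolute constant $K>1$ such that, if $F$ is holomorphic and omits $0$ and $-1$ in the disk of radius $d$ about $z$, then
\begin{equation}\label{landau}
|F'(z)/F(z)|\le 2\bigl(K+\bigl|\log|F(z)|\bigr|\bigr)/d .
\end{equation}
Put $B=K+\max_j|w_j|$.

Choose finitely many rays $\Gamma_\nu$ outside $E$, at least three and numbered cyclically, such that the closed sector $V_\nu$ between $\Gamma_\nu$ and $\Gamma_{\nu+1}$ meets $E$ only in one cone $E_{j(\nu)}$. If $V_\nu$ misses $E$, then $j(\nu)$ is arbitrary. Let $N_\nu$ be the closed sector of opening $2\delta$ bisected by $\Gamma_\nu$, with $\delta$ so small that the sectors of twice this opening are disjoint from each other and from $E$. Let $N=\bigcup N_\nu$, and let $U_\nu$ be the interior of $N_\nu\cup V_\nu\cup N_{\nu+1}$. Every arc longer than $\theta$ contains points outside $E$. So by compactness we can make the largest opening $\gamma$ of the $U_\nu$ smaller than any given number greater than $\theta$.

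Fix a large $r_0$ and define, for $r\ge r_0$,
\[
M(r)=\max\{B(z)\colon z\in N,\ |z|=r\},\qquad M^*(r)=\max_{r_0\le s\le r}M(s).
\]
By \eqref{landau} we have $|\lambda_j|\le CB$ and $|\nabla\log B|\le C/|z|$ in $N$ for $|z|\ge r_0$. Hence there is a positive integer $\kappa$ with
\begin{equation}\label{doubling}
M(tr)\le\max\{t,1/t\}^\kappa M(r)\quad\text{for } r,\,tr\ge r_0,
\end{equation}
and the values of $B$ on an arc $N_\nu\cap\{|z|=r\}$ are comparable to each other.

For $j=j(\nu)$ and $z\in\overline{U_\nu}$ with $|z|\ge r_0$, the function $w_j$ is harmonic in a disk of radius $c|z|$ about $z$, with $0<c<1$ fixed. For $z\in N$ this holds for every $j$. The mean of $|w_j|$ over $|z|=s$ is at most $2T(s,f)+O(1)$, so interior estimates for harmonic functions give
\begin{equation}\label{apriori}
M(r)\le CT(2r,f),\qquad |\lambda_{j(\nu)}(z)|\le CT(2|z|,f)\quad\text{in }\overline{U_\nu}.
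\end{equation}

\begin{lemma}\label{PL}
Suppose that the left side of \eqref{growth} is less than $\pi/\gamma$. Then, with $j=j(\nu)$,
\[
|w_j(z)|+|\lambda_j(z)|\le CM(|z|)\quad\text{for } z\in\overline{U_\nu},\ |z|\ge r_0 .
\]
\end{lemma}

\begin{proof}
Rotate so that the positive axis bisects $U_\nu$. For $r\ge r_0$ put
\[
\Phi(z)=\lambda_j(z)\,(z/r)^\kappa(1+z/r)^{-2\kappa}.
\]
The opening of $U_\nu$ is less than $2\pi$, so in $\overline{U_\nu}$ the factor multiplying $\lambda_j$ is comparable in modulus to $\min\{|z|/r,r/|z|\}^\kappa$. On the boundary of $U_\nu\cap\{|z|>r_0\}$ we have $|\lambda_j(z)|\le CM(|z|)$. So $|\Phi|\le CM(r)$ there by \eqref{doubling}, with $C$ independent of $r$.

By \eqref{apriori} there is $\sigma<\pi/\gamma$ such that $\log|\Phi|\le R^\sigma$ on the arcs $|z|=R$ for arbitrarily large $R$. The Phragm\'en--Lindel\"of theorem yields $|\Phi|\le CM(r)$ throughout. Taking $|z|=r$ gives the estimate for $\lambda_j$, and integration from $\Gamma_\nu$ along the circle gives that for $w_j$.
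\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For each $j$ the spherical derivative satisfies
\begin{equation}\label{sph}
f^\#(z)\le C|\lambda_j(z)|/|z|.
\end{equation}
By the Ahlfors--Shimizu formula it suffices to bound $\lambda_{j(\nu)}$ in $V_\nu$ by a power of $|z|$. Under \eqref{growth} this follows from Lemma~\ref{PL} and \eqref{doubling}.

In the second case let $d(z)$ be the angular distance from $z$ to $E$. For large $|z|$, \eqref{landau} gives $|\lambda_j|\le CB/d$ and $|\nabla\log B|\le C/(|z|d)$. Integrating first along the bisector of a gap and then along a circle, we obtain
\[
\log|\lambda_j(z)|\le C\log|z|+C\log(2\pi/d(z)).
\]
The last term is an integrable function of $\arg z$, and $\log|\lambda_{j(\nu)}|$ is subharmonic in $U_\nu$ for large $|z|$. Averaging over disks of radius comparable to $|z|$ gives $\log|\lambda_{j(\nu)}(z)|\le C\log|z|$ in $V_\nu$.
\end{proof}

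\section{Proof of Theorem~\ref{thm3}}\label{sec3}

We keep the notation of Section~\ref{sec2} and assume that $f$ has finite order. Then Lemma~\ref{PL} applies for every choice of the rays $\Gamma_\nu$. Let $\xi_\nu$ be the point of modulus $1$ on $\Gamma_\nu$.

\begin{lemma}\label{order}
The functions $M^*(r)$ and $T(r,f)$ have the same order.
\end{lemma}

\begin{proof}
One inequality follows from \eqref{apriori}. For the other, let $j=j(\nu)$ and note that by \eqref{sum}
\begin{equation}\label{upper}
\log|f_j/f_l|\le\log2+|w_j| .
\end{equation}
Thus $f_j/f_l$ is holomorphic, with $\log|f_j/f_l|\le CM(r)$, in $U_\nu\cap\{r/2<|z|<4r\}$, while $\log|f_j/f_l|\ge-M(r)$ at $r\xi_\nu$. By the Poisson--Jensen formula there are at most $CM(r)$ zeros of $f_j$ in $V_\nu\cap\{r\le|z|\le2r\}$. Hence $n(r,a_j)=O(M^*(r)\log r)$ for $j=1,2,3$, and the second main theorem completes the proof.
\end{proof}

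\begin{lemma}\label{limits}
Let $r_n\to\infty$ and $M(r_n)\to\infty$. After passing to a subsequence, every gap $G$ has a colour $c\in\{1,2,3\}$ such that $f(r_nz)\to a_c$ locally uniformly in $G$, and there are functions $y_\nu$ on $U_\nu$ with
\[
B(r_nz)/M(r_n)\to|y_\nu(z)|\quad\text{locally uniformly in }U_\nu\setminus E .
\]
With $j=j(\nu)$, each $U_\nu$ is of one of two types.
\begin{itemize}
\item \emph{Active:} $y_\nu$ is harmonic and the gaps meeting $U_\nu$ have colour $k$ or $l$. We have $y_\nu<0$ on those of colour $k$ and $y_\nu>0$ on those of colour $l$.
\item \emph{Passive:} $y_\nu$ is positive, superharmonic, and harmonic off $E_j$. All gaps meeting $U_\nu$ have colour $j$.
\end{itemize}
The limit $\beta(t)=\lim M(tr_n)/M(r_n)$ exists and is comparable to $\sum_\nu|y_\nu(t\xi_\nu)|$. In active sectors, $|y_\nu(z)|\le C\beta(|z|)$.
\end{lemma}

\begin{proof}
In $U_\nu$, with $j=j(\nu)$, the harmonic functions $w_j(r_nz)/M(r_n)$ are locally bounded by Lemma~\ref{PL} and \eqref{doubling}. The subharmonic functions $\log|(f_j/f_l)(r_nz)|/M(r_n)$ are locally bounded above by \eqref{upper}, and they are bounded at $\xi_\nu$. By the compactness principle for subharmonic functions \cite[Theorem~4.1.9]{Hor} we may assume that $w_i(r_nz)/M(r_n)\to W_i(z)$ in $L^1_{\rm loc}(\C^*)$ for $i=1,2,3$. In the gaps the convergence is locally uniform and the $W_i$ are harmonic.

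By \eqref{sum}, the two largest of the numbers $|f_i|$ differ by a factor of at most $2$. So $W_1W_2W_3=0$ in a gap $G$, and hence some $W_c$ vanishes identically in $G$. The two limits obtained from $\log|f_c/f_i|$, $i\ne c$, are then equal and non-positive in $G$. Either they vanish identically, and we call $G$ \emph{neutral}, or they are negative, and we give $G$ the colour $c$.

Let $j=j(\nu)$. If $W_j\not\equiv0$ in $U_\nu$, put $y_\nu=W_j$. Then $W_j$ vanishes on no open subset of $U_\nu$, so $U_\nu$ is active. If $W_j\equiv0$ in $U_\nu$, let $-y_\nu$ be the subharmonic limit obtained from $\log|f_j/f_l|$. By \eqref{upper}, $y_\nu\ge0$. So either $y_\nu>0$ and $U_\nu$ is passive, or $y_\nu\equiv0$ and all gaps meeting $U_\nu$ are neutral.

Consecutive sectors $U_\nu$ meet a common gap. Hence if one gap were neutral, all would be, contrary to the definition of $M(r_n)$. The last statements follow from Lemma~\ref{PL} and the remark after \eqref{doubling}.
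\end{proof}

\begin{lemma}\label{profile}
Let directions $\varphi_s$ and colours $c_s$ satisfy {\rm(P1)}. Then {\rm(P2)} and {\rm(P3)} hold if and only if there is a continuous function $H$ on $\R/2\pi\Z$ with the following properties:
\begin{itemize}
\item[$(i)$] $H>0$ on each $I_s$, and near each $\varphi_s$ the function $H$ is a positive multiple of $|\sin\rho(\varphi-\varphi_s)|$;
\item[$(ii)$] on $I_s$, the distribution $\mu_s=-(H''+\rho^2H)$ is a non-negative measure supported in $E_{c_s}$.
\end{itemize}
In this case $H$ can be chosen so that the $\mu_s$ have finite support.
\end{lemma}

\begin{proof}
Let $H$ be given and let $\ell_s$ be the length of $I_s$. If $\ell_s\ge\pi/\rho$, integration by parts gives
\[
0\le\rho H(\varphi_s+\pi/\rho)=-\int_{\varphi_s}^{\varphi_s+\pi/\rho}\sin\rho(x-\varphi_s)\,d\mu_s(x)\le0 .
\]
So $\ell_s=\pi/\rho$ and $\mu_s=0$. Conversely, $\mu_s=0$ implies $\ell_s=\pi/\rho$. This proves (P2). On an arc of length $\pi/\rho$ the slopes of $H$ at the two endpoints have the same modulus.

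On a short arc, the Green function of $-(d^2/d\varphi^2+\rho^2)$ with zero boundary values is positive. The potential of a measure $\mu_s$ has, at the left and right endpoint, slopes of modulus
\[
\int\frac{\sin\rho(\varphi_{s+1}-x)}{\sin\rho\ell_s}\,d\mu_s(x)
\quad\text{and}\quad
\int\frac{\sin\rho(x-\varphi_s)}{\sin\rho\ell_s}\,d\mu_s(x).
\]
Since $q_s$ is increasing, the ratio of the second to the first lies in $[q_s(x_s),q_s(x_s')]$. Every value in this interval arises from a measure on $\{x_s,x_s'\}$. Finally, such pieces can be multiplied by positive constants so that $(i)$ holds at all $\varphi_s$ if and only if the product of the ratios is $1$. This proves both directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $f$ has order $\rho$. By Lemma~\ref{order} and \cite{DS}, $M^*$ has P\'olya peaks of order $\rho$; that is, there are $R_n\to\infty$ with
\[
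\limsup_{n\to\infty}M^*(tR_n)/M^*(R_n)\le t^\rho\quad\text{for all }t>0.
\]
Choose $r_n\le R_n$ with $M(r_n)=M^*(R_n)$ and apply Lemma~\ref{limits}. Then $\beta(t)\le t^\rho$.

The $y_\nu$ need not be homogeneous, so we average over dilations. For $0<\varepsilon<1$ put
\[
d\tau_\varepsilon(t)=\frac1{J_\varepsilon}\,t^{-\rho-1}e^{-\varepsilon|\log t|}\,dt,\qquad
Y_{\nu,\varepsilon}(z)=\int_0^\infty y_\nu(tz)\,d\tau_\varepsilon(t),
\]
where $J_\varepsilon\in(0,\infty)$ is determined by $\int\beta\,d\tau_\varepsilon=1$. Since $y_\nu$ has constant sign on each ray outside $E$, the sum $\sum_\nu|Y_{\nu,\varepsilon}(\xi_\nu)|$ lies between two positive constants, and $|Y_{\nu,\varepsilon}|=|Y_{\nu+1,\varepsilon}|$ in $U_\nu\cap U_{\nu+1}$.

In an active sector we have
\[
\int|y_\nu(tz)|\,d\tau_\varepsilon(t)\le C|z|^\rho e^{\varepsilon|\log|z||},
\]
so the $Y_{\nu,\varepsilon}$ are harmonic and locally uniformly bounded. In a passive sector they are positive, superharmonic, harmonic off $E_{j(\nu)}$, and bounded at $\xi_\nu$. Hence $Y_{\nu,\varepsilon}\to Y_\nu$ along a sequence $\varepsilon\to0$, in $L^1_{\rm loc}$ and locally uniformly off $E$. For $s>0$ a change of variable gives
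\[
|Y_{\nu,\varepsilon}(sz)-s^\rho Y_{\nu,\varepsilon}(z)|\le s^\rho\bigl(e^{\varepsilon|\log s|}-1\bigr)\int|y_\nu(tz)|\,d\tau_\varepsilon(t).
\]
Therefore $Y_\nu(re^{i\varphi})=r^\rho H_\nu(\varphi)$.

In an active sector, $H_\nu''+\rho^2H_\nu=0$. In a passive sector, $H_\nu\ge0$ and $-(H_\nu''+\rho^2H_\nu)$ is a non-negative measure on $E_{j(\nu)}$; in particular $H_\nu$ is continuous. Suppose that $Y_\nu$ vanishes at a point of a gap, or at any point if $U_\nu$ is passive. Then $Y_\nu\equiv0$ by the minimum principle, and so the neighbouring $Y_{\nu\pm1}$ vanish identically as well. This leads to $\sum_\nu|Y_\nu(\xi_\nu)|=0$, a contradiction. So $Y_\nu$ satisfies the same strict inequalities as $y_\nu$.

The functions $|H_\nu|$ combine to a continuous function $H$ on the circle. Consider a direction in $U_\nu$ at which $H>0$, and let $j=j(\nu)$. Give it the colour $j$ if $U_\nu$ is passive, and otherwise the colour $k$ or $l$ according as $H_\nu<0$ or $H_\nu>0$. On the gaps this is the colouring of Lemma~\ref{limits}, so it is well defined and locally constant.

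The function $H$ has a zero, since otherwise we could integrate $H''+\rho^2H\le0$ over the circle. Each zero is a simple zero of $H_\nu$ in an active sector. It lies in $E_{j(\nu)}$, and the colours on its two sides are $k$ and $l$. Thus the zeros and colours satisfy (P1), and $H$ satisfies $(i)$ and $(ii)$ of Lemma~\ref{profile}. We have found a $\rho$-partition.

\smallskip
Conversely, let a $\rho$-partition be given. We may assume that the $a_j$ are finite. Take $H$ from Lemma~\ref{profile} with finitely many atoms, and let $t_p$ be the zeros of $H$ and the atoms, in cyclic order. For $t_p<\varphi<t_{p+1}$ we have $r^\rho H(\varphi)=\re\psi_p(re^{i\varphi})$, where $\psi_p$ is a non-zero multiple of a branch of $z^\rho$. We continue $\psi_p$ analytically to the neighbouring sectors, and define $\Phi_p$ for $t_{p-1}<\arg z<t_{p+1}$ as follows.

If $t_p$ is a zero of $H$, with colour $i$ before it and $i'$ after it, then $\psi_p=-\psi_{p-1}$, and we put
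\[
\Phi_p=a_{i'}+\frac{a_i-a_{i'}}{1+e^{\psi_p}} .
\]
This function omits $a_i$ and $a_{i'}$. If $t_p$ is an atom in an arc of colour $i$, we put
\[
\Phi_p=a_i+e^{-\psi_{p-1}}+e^{-\psi_p}.
\]
In this case $\re(\psi_{p-1}-\psi_p)$ is a positive multiple of $r^\rho\sin\rho(\varphi-t_p)$. So the first exponential dominates before $t_p$ and the second one after $t_p$.

It follows that in each closed subsector of $t_p<\arg z<t_{p+1}$, of colour $i$ say, both $\Phi_p$ and $\Phi_{p+1}$ have the form $a_i+\exp(-\psi_p+b)$ for large $|z|$, where $b$ is bounded and holomorphic. In the middle third of this sector we interpolate between the two functions $b$ with a smooth cut-off depending only on $\arg z$. Together with the $\Phi_p$, this defines a map $F$ for large $|z|$. The interpolated $b$ has gradient $O(1/|z|)$, while $|\psi_p'|$ is a constant multiple of $|z|^{\rho-1}$. Hence $F$ is quasiregular near $\infty$, with complex dilatation $O(|z|^{-\rho})$.

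By (P1) and Lemma~\ref{profile}$(ii)$, the $a_j$-points of $F$ are close to $E_j$. For any other value $a$, the large $a$-points are the solutions of $\Phi_p=a$ near the directions $t_p$ which are zeros of $H$. Their number in $|z|\le r$ is comparable to $r^\rho$.

The dilatation of $F$ is integrable near $\infty$ with respect to $dx\,dy/|z|^2$. By the Teichm\"uller--Wittich--Belinskii theorem \cite[\S V.6]{LV} there is a quasiconformal map $\phi$ of $\C$ with $\phi(z)\sim z$ such that $F_1=F\circ\phi^{-1}$ is meromorphic for large $|z|$.

Choose a closed annulus about $0$ in which $F_1$ has no poles or critical points, and a partial sum $Q$ of its Laurent series there. Take $Q$ inside the annulus and $F_1$ outside, and interpolate with a fixed smooth cut-off. If $Q$ is close enough to $F_1$, the result is a quasiregular map from $\C$ to the sphere. It equals $f\circ\phi_1$, with $f$ meromorphic in $\C$ and $\phi_1$ quasiconformal, and we may normalize so that $\phi_1(z)\sim z$. Then $f$ is separated by $E_1,E_2,E_3$, and it has order $\rho$ by the first and second main theorems.
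\end{proof}

\begin{remark}\label{balance}
Condition (P3) has no counterpart in \cite[Theorem~4]{BEH}. It has to be added to the hypotheses of the converse \cite[Theorem~5]{BEH}, as stated in the arXiv version. For example, let an entire function of order $\rho\in(1/2,1)$ have its zeros close to one ray and its $1$-points close to two others. Then (P3) says that the first ray bisects an angle between the other two.
\end{remark}

\section{Proof of Theorem~\ref{thm1}}\label{sec4}

Let $S_1,S_2,S_3$ be disjoint sectors. If one ray is chosen in each of them, we denote by $\alpha_j$ the angle between the rays in $S_k$ and $S_l$, measured across $G_j$.

\begin{lemma}\label{helly}
Numbers $\alpha_1,\alpha_2,\alpha_3$ with sum $2\pi$ arise in this way if and only if $g_j\le\alpha_j\le2\pi-h_j$ for all $j$. In particular, $(b)$ holds if and only if $g_j\le2\pi/3$ and $h_j\le4\pi/3$ for all $j$.
\end{lemma}

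\begin{proof}
Regard the $S_j$ as consecutive real intervals. The rays exist if and only if $S_1$, $S_2-\alpha_3$ and $S_3-\alpha_3-\alpha_1$ have a common point. This happens exactly when these intervals meet in pairs, which is what the inequalities say.
\end{proof}

\begin{lemma}\label{positive}
The sectors admit a $\rho$-partition for some $\rho>0$ if and only if one of $(a)$--$(d)$ holds. If all $\theta_j<\pi/2$, then every $\rho$-partition consists of $2\rho\in\{3,9\}$ equally spaced rays, with equally many in each sector, and the arc containing $G_j$ has colour~$j$.
\end{lemma}

\begin{proof}
Each of $(a)$--$(d)$ provides $m$ equally spaced rays, with $m=2,3,4,5$, respectively. Put $\rho=m/2$, so that no arc is short. Give an arc joining two different sectors the remaining colour, and alternate the colours $k$ and $l$ across $S_j$. This gives a $\rho$-partition.

Conversely, take a $\rho$-partition. Put $\omega=\pi/\rho$ and let $n_j$ be the number of the $\varphi_s$ in $S_j$, with $n_1\ge n_2\ge n_3$. An arc contained in $S_j$ has colour different from $j$ by (P1), and hence length $\omega$ by (P2). So $\theta_j\ge(n_j-1)\omega$. The colours alternate between $k$ and $l$ as we cross $S_j$.

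\emph{Case 1: $n_2=0$.} Then $\theta_1\ge\omega$, and $S_1$ together with one arc covers the circle. Hence $\theta_1\ge\pi$.

\emph{Case 2: $n_2>n_3=0$.} The two arcs joining $S_1$ and $S_2$ have colour $3$, so $n_1$ and $n_2$ are even. One of these arcs misses $S_3$ and has length $\omega$. The other contains $S_3$, and we may take it to be $(-\ell/2,\ell/2)$ with $\ell\le\omega$. From $(m-1)\omega+\ell=2\pi$ and $m\ge4$ we get $2\pi/m\le\omega<2\pi/3$. Thus $\theta_1\ge(m/2-1)\omega\ge\pi/2$.

If $n_1>n_2$, then $n_1-1\ge m/2$ and $(a)$ holds. If $n_1=n_2$, then $S_1$ and $S_2$ contain the two intervals $\pm[\ell/2,\pi-\omega/2]$, and there are three possibilities.
\begin{itemize}
\item If $\ell<\omega$, then (P3) gives $0\in S_3$, and the directions $0,\pm2\pi/3$ give $(b)$.
\item If $\ell=\omega$ and $m=4$, we have $(c)$.
\item If $\ell=\omega$ and $m\ge8$, then $\omega\le\pi/4$. The directions $\varphi,\varphi\pm2\pi/3$ give $(b)$ for any $\varphi\in S_3$.
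\end{itemize}

\emph{Case 3: $n_3>0$.} The arc containing $G_j$ has colour $j$ and misses $S_j$. So no arc is short, $\omega=2\pi/m$, and all $n_j$ are odd. We have $g_j\le\omega\le2\pi/3$ and $h_j\le(n_1+1)\omega$.

Suppose that $(a)$ and $(b)$ fail. Then $2(n_1-1)<m$, and $3(n_1+1)>2m$ by Lemma~\ref{helly}. By parity,
\[
3n_1+3\ge2m+2\ge4n_1 .
\]
This forces $n_1=3$ and $m=5$, which is $(d)$.

If all $\theta_j<\pi/2$, only Case~3 occurs, and $4(n_1-1)<m\le3n_1$. So either $n_1=1$ and $m=3$, or $n_1=3$ and $m=9$.
\end{proof}

Functions of order zero require a different method. We will use the condition
\begin{itemize}
\item[$(e')$] $h_1+g_3\le\pi$, \ $h_2+g_1\le\pi$ \ and \ $h_3+g_2\le\pi$.
\end{itemize}

\begin{proposition}\label{zero}
Let all $\theta_j<\pi$. If the sectors separate a function of order less than $1$, then $(e)$ or $(e')$ holds for a suitable numbering. Conversely, under $(e)$ or $(e')$ they separate a function of order zero.
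\end{proposition}

\begin{lemma}\label{lucas}
Let $F$ be a transcendental entire function of order less than $1$ whose zeros are close to a sector $S$ of opening less than $\pi$. Let $S'$ be a sector of opening less than $\pi$ containing $S$ in its interior. Then for large $n$ all zeros of $F^{(n)}$ lie in $S'$, and so does $-F^{(n)}(0)/F^{(n+1)}(0)$.
\end{lemma}

\begin{proof}
Let $S$ be bisected by the positive axis. All zeros of $F$ lie in $S''-c$, for some $c>0$ and a sector $S''$ in the interior of $S'$, which we may take to be symmetric about the positive axis. We have
\begin{equation}\label{logder}
-\frac{F^{(n+1)}(z)}{F^{(n)}(z)}=\sum_{\zeta}\frac1{\zeta-z},
\end{equation}
summed over the zeros of $F^{(n)}$. As in the Gauss--Lucas theorem, the closed convex hulls of these zero sets decrease with $n$. So the least real part $x_n$ of a zero of $F^{(n)}$ is non-decreasing.

If $(x_n)$ were bounded, each $F^{(n)}$ would have a zero in a fixed compact set. At $z_0=-c-1$ all terms in \eqref{logder} have positive real part, so the sum would have modulus at least some fixed $\eta>0$. Then $|F^{(n)}(z_0)|\ge\eta^n|F(z_0)|$ for all $n$, which is impossible for order less than $1$. Hence $x_n\to\infty$, and the zeros of $F^{(n)}$ lie in $S'$ for large $n$. The last claim follows from \eqref{logder} with $z=0$ and the convexity of $S'$.
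\end{proof}

Call a triple of points on the unit circle \emph{admissible} if its convex hull contains $0$. A \emph{chain} is a sequence of admissible triples $(e_{1,n},e_{2,n},e_{3,n})$, $n\in\Z$, with $e_{j,n+1}/e_{j,n}\in S_j$ for all $j$ and $n$.

\begin{lemma}\label{chain}
If all $\theta_j<\pi$ and the sectors separate a function of order less than $1$, then a chain exists. If a chain exists, the sectors separate a function of order zero.
\end{lemma}

\begin{proof}
Choose the $f_j$ in \eqref{sum} of order less than $1$. If one of them were a polynomial, the other two would be transcendental and their high derivatives would have the same zeros, infinitely many in number. This contradicts Lemma~\ref{lucas}. So that lemma applies to all three.

The numbers $b_{j,n}=(-1)^nf_j^{(n)}(0)$ satisfy $\sum_jb_{j,n}=0$. For large $n$ they are non-zero, and the points $e_{j,n}=\overline{b_{j,n}}/|b_{j,n}|$ form admissible triples. The limit points of $e_{j,n+1}/e_{j,n}$ lie in $S_j$. Shifting the index and passing to a limit, we obtain a chain.

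Conversely, let a chain be given. Every admissible triple is a limit of triples having $0$ in the interior of their convex hull. So for $n\ge0$ there are $b_{j,n}\ne0$ with $\sum_jb_{j,n}=0$ and $\overline{b_{j,n}}/|b_{j,n}|-e_{j,n}\to0$. Choose $\tau_n>0$ decreasing so rapidly that
\[
\zeta_{j,n}=\frac{\tau_nb_{j,n}}{\tau_{n+1}b_{j,n+1}}
\quad\text{satisfies}\quad|\zeta_{j,n+1}/\zeta_{j,n}|\to\infty\qquad(j=1,2,3).
\]
Then the functions $f_j(z)=\sum_n\tau_nb_{j,n}(-z)^n$ are entire of order zero and satisfy \eqref{sum}.

On the circle $|z|^2=|\zeta_{j,n-1}\zeta_{j,n}|$ the $n$-th term dominates the sum of the others for large $n$. So there is exactly one zero between consecutive circles. The quotient of $f_j(\zeta_{j,n}w)$ by its $n$-th term tends to $1-w$ locally uniformly in $\C^*$, so this zero is $(1+o(1))\zeta_{j,n}$. Thus $f_j$ has infinitely many zeros, and they are close to $S_j$. A suitable M\"obius transform of $f_1/f_2$ is the required function.
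\end{proof}

\begin{proof}[Proof of Proposition~\ref{zero}]
We show that a chain exists if and only if $(e)$ or $(e')$ holds for some numbering. For the moment number the sectors counterclockwise. Call a triple \emph{positive} if $e_l/e_k=e^{ix_j}$ with $x_j\in[0,\pi]$ and $x_1+x_2+x_3=2\pi$, and \emph{negative} if its conjugate is positive. The admissible triples are those which are positive or negative. A step of a chain multiplies $e_l/e_k$ by $e^{i\alpha_j}$, with $\alpha_j\in(0,2\pi)$ as in Lemma~\ref{helly}.

A negative triple cannot be followed by a positive one. Indeed, $-x_j+\alpha_j\equiv x_j'\pmod{2\pi}$ forces $x_j+x_j'=\alpha_j$, and summation gives $4\pi=2\pi$. So either all triples of a chain are positive, or all are negative from some point on. Conjugating a chain and reversing its order gives a chain again. Hence, after shifting and passing to a limit, we may assume that all triples are positive.

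Put $p_j=\pi-x_j$, so that $p_j\ge0$ and $p_1+p_2+p_3=\pi$. In one step we have $x_j'=x_j+\alpha_j-2\pi\epsilon_j$ with $\epsilon_j\in\{0,1\}$, and summation shows that exactly one $\epsilon_i$ equals $1$. By Lemma~\ref{helly},
\begin{equation}\label{move}
p_i'\ge p_i+h_i,\qquad p_j'\le p_j-g_j\quad\text{for } j\ne i .
\end{equation}
We call a transition satisfying \eqref{move} a \emph{move of type $i$}.

Conversely, if all $h_j\le\pi$, then every move comes from a step. For put $\alpha_j=p_j-p_j'\le\pi$ for $j\ne i$, and $\alpha_i=2\pi-(p_i'-p_i)\ge\pi$. These numbers satisfy the inequalities of Lemma~\ref{helly}. From here on the numbering may be permuted freely.

In an infinite sequence of moves each type $i$ occurs infinitely often, since otherwise $p_i$ would become negative. Draw an arrow $i\to j$, where $i\ne j$, if type $i$ is immediately followed by type $j$ infinitely often. The resulting directed graph is strongly connected. If $i\to j$ and $i'$ is the third index, then between the two moves $p_i\ge h_i$ and $p_{i'}\ge g_{i'}$. So
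\begin{equation}\label{arrow}
h_i+g_{i'}\le\pi .
\end{equation}
If the graph contains a directed triangle, this gives $(e')$.

Otherwise we may assume that its arrows are exactly $1\rightleftarrows2$ and $1\rightleftarrows3$. Then \eqref{arrow} gives $h_2+g_3\le\pi$ and $h_3+g_2\le\pi$. Eventually, a move of type $2$ is never followed by one of type $3$. So if type $1$ is followed by type $2$, then $p_3\ge2g_3$ between these moves, whence $h_1+2g_3\le\pi$. Likewise $h_1+2g_2\le\pi$. This is $(e)$.

For the converse, note that both $(e)$ and $(e')$ imply $h_j\le\pi$ for all $j$. Under $(e')$, the points $(p_1,p_2,p_3)$ given by
\[
(\pi-g_3,0,g_3),\quad(g_1,\pi-g_1,0),\quad(0,g_2,\pi-g_2)
\]
are joined cyclically by moves of types $2,3,1$. Under $(e)$, the points
\[
(\pi-2g_3,0,2g_3),\quad(0,\pi-g_3,g_3),\quad(\pi-2g_2,2g_2,0),\quad(0,g_2,\pi-g_2)
\]
are joined cyclically by moves of types $2,1,3,1$. In both cases \eqref{move} follows directly from the assumed inequalities and $h_j\ge g_k+g_l$. Repeating the cycle gives a chain.
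\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The statement on positive order follows from Theorem~\ref{thm3} and Lemma~\ref{positive}. Condition $(e)$ implies that all $\theta_j<\pi$, so it is sufficient by Proposition~\ref{zero}. Finally, suppose that the sectors separate a function of order zero and that $(a)$ fails. Then $(e)$ or $(e')$ holds. But $(e')$ implies $h_j\le\pi$ and $g_j\le\pi/2$ for all $j$, and hence $(b)$ by Lemma~\ref{helly}.
\end{proof}

\begin{remark}\label{acute}
Each of $(e)$ and $(e')$ implies $\max\theta_j\ge\pi/2$. To see this put $g=g_1+g_2+g_3$, so that $\theta_1+\theta_2+\theta_3+g=2\pi$. Adding the inequalities in $(e')$ gives $g\le\pi/2$. Adding the last two inequalities in $(e)$ gives $g\le\theta_1$.
\end{remark}

\section{Proofs of Theorems~\ref{thm4} and~\ref{thm5}}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{thm4}]
By Proposition~\ref{zero} and Remark~\ref{acute}, the order $\rho$ of $f$ is positive. By Theorem~\ref{thm3} and Lemma~\ref{positive}, $\rho=3/2$ or $\rho=9/2$, and in the second case the nine rays exist. We apply Section~\ref{sec2} with one ray in each gap, and change the numbering so that $N_j\subset G_j$ and $S_j\subset U_j$.

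Call $r$ a \emph{record} if $M(r)=M^*(r)$. Call $r$ \emph{good} if $2|f_j|\le\min\{|f_k|,|f_l|\}$ on $N_j\cap\{|z|=r\}$ for all $j$. The radii $r_n$ in the proof of Theorem~\ref{thm3} are records. They are good for large $n$, since $G_j$ has colour $j$ by Lemma~\ref{positive}.

We claim that for every sufficiently large good record $r$ there is a record $r'\ge2r$ such that all radii in $[r,r']$ are good. Otherwise, apply Lemma~\ref{limits} to a sequence of counterexamples $r_n\to\infty$. As $r_n$ is good, $G_j$ has colour $j$. So all $U_j$ are active and each $y_j$ changes sign. The functions $|y_j|$ combine to a non-constant subharmonic function in $\C^*$, which must be unbounded. Hence $\beta$ is unbounded.

Since $r_n$ is a record, \eqref{doubling} gives $M^*(2r_n)\le2^\kappa M(r_n)$. Choose $t$ with $\beta(t)>2^\kappa$. Then $M(tr_n)>M^*(2r_n)$ for large $n$, so $(2r_n,tr_n]$ contains a record. By locally uniform convergence, all radii in $[r_n,tr_n]$ are good for large $n$. This contradiction proves the claim. It follows that all large $r$ are good.

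For large $z\in N_j$ we thus have $|x|\le1/2$, where $x=f_j/f_k$. Since $f_k/f_l=-1/(1+x)$,
\[
\lambda_j=-\frac{x}{1+x}\lambda_l,\qquad\lambda_k=-\lambda_l-\lambda_j ,
\]
and $|\lambda_l|\le C\log(1/|x|)$ by \eqref{landau}. Consequently
\begin{equation}\label{jump}
\lambda_k^2-\lambda_l^2=\lambda_j(2\lambda_l+\lambda_j)=O(1)\quad\text{in }N_j .
\end{equation}

Take a smooth partition of unity $\chi_j$, depending only on $\arg z$ and subordinate to the $U_j$. Let $\Lambda$ be a smooth function in $\C$ which vanishes for $|z|\le1$ and equals $\sum_j\chi_j\lambda_j^2$ for large $|z|$. By \eqref{jump}, $\bar\partial\Lambda=O(1/|z|)$. So
\[
v(z)=\frac1\pi\iint\frac{z\,\bar\partial\Lambda(\zeta)}{\zeta(z-\zeta)}\,dA(\zeta)
\]
satisfies $\bar\partial v=\bar\partial\Lambda$ and $v(z)=O(\log|z|)$. The entire function $P=\Lambda-v$ is a polynomial, by Lemma~\ref{PL} and \eqref{doubling}. We obtain
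\[
\lambda_j(z)^2=P(z)+O(\log|z|)\quad\text{in }U_j .
\]

If $P$ were constant, $f$ would have order zero by \eqref{sph}. So $d=\deg P\ge1$. Integration shows that $M(r)$ is comparable to $r^{d/2}$, and thus $d=2\rho$ by Lemma~\ref{order}. Let $u$ be a branch of $\log(f_k/f_l)$ for large $z\in U_j$. Then $u'=\lambda_j/z\ne0$, and Cauchy's estimates give $S(u)=O(|z|^{-2})$ in closed subsectors of $U_j$. Hence
\[
S(f)=S(e^u)=S(u)-\frac12(u')^2\sim-\frac{P(z)}{2z^2}\quad\text{as }z\to\infty .
\]
Such subsectors cover a neighbourhood of $\infty$. So $S(f)$ is rational, and $S(f)(z)\sim cz^{2\rho-2}$ with $c\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Suppose that $f$ is such a function, with sectors $S_1,\dots,S_4$ in cyclic order. Every direction has a neighbourhood in which $f$ omits three values for large $|z|$. The theorems of Montel and Marty give $f^\#(z)=O(1/|z|)$, so $f$ has order zero. By Proposition~\ref{zero}, for any three of the sectors with openings less than $\pi$, all the angles $h_j$ are less than $\pi$.

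If one sector has opening at least $\pi$, the other three have a gap greater than $\pi$, a contradiction. So all openings are less than $\pi$. The triple $S_1,S_2,S_3$ shows that the open arc from $S_2$ to $S_1$ which contains $S_3$ and $S_4$ is shorter than $\pi$. The triple $S_3,S_4,S_1$ shows the same for the open arc from $S_4$ to $S_3$ which contains $S_1$ and $S_2$. But these two arcs cover the circle.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE2} W. Bergweiler and A. Eremenko, Entire functions with separated zeros and $1$-points, arXiv:2002.00376.
\bibitem{BE3} W. Bergweiler and A. Eremenko, Meromorphic functions with three radially distributed values, Comput. Methods Funct. Theory 21 (2021), 671--696; arXiv:2011.05899.
\bibitem{BEH} W. Bergweiler, A. Eremenko and A. Hinkkanen, Entire functions with two radially distributed values, Math. Proc. Cambridge Philos. Soc. 165 (2018), 93--108; arXiv:1509.03283.
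\bibitem{Bier} M. Biernacki, Sur la th\'eorie des fonctions enti\`eres, Bull. Acad. Polon. Sci. Lett. S\'er.~A (1929), 529--590.
\bibitem{DS} D. Drasin and D. F. Shea, P\'olya peaks and the oscillation of positive functions, Proc. Amer. Math. Soc. 34 (1972), 403--411.
\bibitem{Edrei} A. Edrei, Meromorphic functions with three radially distributed values, Trans. Amer. Math. Soc. 78 (1955), 276--293.
\bibitem{GO} A. A. Goldberg and I. V. Ostrovskii, Value Distribution of Meromorphic Functions, Amer. Math. Soc., Providence, RI, 2008.
\bibitem{Hempel} J. A. Hempel, The Poincar\'e metric on the twice punctured plane and the theorems of Landau and Schottky, J. London Math. Soc. (2) 20 (1979), 435--445.
\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators~I, 2nd ed., Springer, Berlin, 1990.
\bibitem{LV} O. Lehto and K. I. Virtanen, Quasiconformal Mappings in the Plane, 2nd ed., Springer, New York, 1973.
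\end{thebibliography}
\end{document}
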